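\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\Lb}{\mathfrak{b}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lm}{\mathfrak{m}}
\newcommand{\Lt}{\mathfrak{t}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Frobenius groups and derived length]{Frobenius groups of automorphisms and the derived
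length of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $FH$ be a Frobenius group acting on a Lie algebra $\Lg$, such that the kernel $F$ is cyclic and has no nonzero
fixed points. We show that the derived length of $\Lg$ is bounded in terms of $|H|$ and the derived length of the
fixed-point subalgebra of $H$. This settles the Lie algebra form of a problem of Khukhro, Makarenko and Shumyatsky,
in all dimensions and characteristics, and even for Lie rings. The main tool is a relative version of Kreknin's
solvability theorem.
\end{abstract}

\maketitle

\section{Introduction}

Lie rings with a fixed-point-free automorphism were studied by Higman \cite{HIG} in connection with the nilpotency
class of Frobenius kernels. If the automorphism has prime order $\ell$, then the Lie ring is nilpotent of class
bounded in terms of $\ell$. For arbitrary finite order $n$, Kreknin \cite{KRE} proved that it is solvable of
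derived length bounded in terms of $n$. The dependence on $n$ cannot be omitted, but Shalev \cite{SHA} observed
that $n$ can be replaced by the number of eigenvalues. Another way of removing $n$ goes back to a question of
Mazurov, Problem $17.72$ in \cite{KOU}. Here the automorphism generates the kernel $F$ of a Frobenius group of
automorphisms $FH$, and one looks for bounds which involve only the complement $H$ and its fixed points.
After work of Khukhro \cite{KH2} and of Makarenko and Shumyatsky \cite{MAS}, these three authors showed in \cite{KMS}
that a Lie algebra $\Lg$ with $\Lg^F=0$ and $\Lg^H$ nilpotent of class $c$ is nilpotent of class bounded in terms
of $c$ and $|H|$, and likewise for finite groups. They also asked whether the derived length behaves in the same
way, see Problem $18.66$ in \cite{KOU} for the formulation for finite groups. For Lie algebras the only further case
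known to us is due to Makarenko \cite{MAK}, who obtained a bound when $|H|=2$ and $\Lg^H$ is metabelian.
Our main result, Theorem $\ref{4.5}$, gives a positive answer for all Lie algebras and Lie rings, all complements
$H$ and all derived lengths of $\Lg^H$.

The strategy has a parallel in the work of Burde and Moens on commutative post-Lie algebra structures, namely in
Lemma $2.12$ and Theorem $2.14$ in \cite{BUM}. There a bracket of eigenspaces vanishes unless the eigenvalues
satisfy a certain relation. A longer bracket is then rewritten by the Jacobi identity until such a relation
fails, and this shows that the Lie algebra in question is metabelian. In our situation, too, the solvability
identity of $\Lg^H$ holds on eigenspaces of $\Lg$ unless the eigenvalues satisfy one of boundedly many relations.
The difficulty is to show that a suitable rewriting always exists, after a number of steps down the derived
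series which does not depend on $|F|$.

Section $2$ contains the notation and three lemmas on graded Lie rings with trivial zero component.
In section $3$ we prove the relative version of the theorems of Kreknin and Shalev, see Theorem $\ref{3.2}$: a
subring containing all but $m$ of the homogeneous components contains a term of the derived series whose index
depends only on $m$. This provides the rewriting. In section $4$ we deduce the main result, in a form which also
covers all finite dihedral groups. We obtain the same bound for torsion-free locally nilpotent groups and for finite
$p$-groups of class less than $p$. We do not settle Problem $18.66$ for the remaining finite groups, and our
bound is not explicit.

\section{Preliminaries}

Lie rings and Lie algebras are not assumed to be finitely generated. We write $\Lg^{(0)}=\Lg$ and
$\Lg^{(k+1)}=[\Lg^{(k)},\Lg^{(k)}]$ for the derived series, and $\Lg^H$ for the subring of fixed points of a group
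$H$ acting on $\Lg$. The ideal $\Lg^{(k)}$ is additively spanned by the values of the multilinear bracket $\de_k$
in $2^k$ variables, which is given by $\de_0(x)=x$ and
\[
\de_{k+1}(u_1,v_1,\ldots ,u_{2^k},v_{2^k})=\de_k([u_1,v_1],\ldots ,[u_{2^k},v_{2^k}]).
\]

\begin{defi}
Let $\Gamma$ be an abelian group. A {\em $\Gamma$-grading} of a Lie ring $\Lg$ is a decomposition
$\Lg=\bigoplus_{a\in\Gamma}\Lg_a$ with $[\Lg_a,\Lg_b]\subseteq \Lg_{a+b}$. We call it {\em regular} if $\Lg_0=0$.
The group $\Gamma$ is called {\em admissible} if all of its finite subgroups are cyclic.
\end{defi}

Equivalently, $\Gamma$ is admissible if for each $n\ge 1$ the equation $na=0$ has at most $n$ solutions.
Graded subrings, such as the $\Lg^{(k)}$, and quotients by graded ideals inherit a regular grading.

\begin{ex}\label{2.2}
Let $\phi$ be an automorphism of a finite-dimensional Lie algebra over an algebraically closed field $K$.
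Its generalized eigenspaces form a grading by the admissible group $K^{\times}$. This grading is regular if and only
if $\phi$ is fixed-point-free.
\end{ex}

\begin{defi}
For a $\Gamma$-graded Lie ring $\Lg$ and a subset $Y\subseteq \Gamma$ we denote by $\Lg\gen{Y}$ the subring
generated by all $\Lg_a$ with $a\notin Y$.
\end{defi}

This is a graded subring, and it decreases when $Y$ increases. The first part of the next lemma is our rewriting
step. Note that the degree $c$ is excluded in addition to the degrees in $Z$.

\begin{lem}\label{2.4}
Let $\Lg$ be a regularly $\Gamma$-graded Lie ring and $Y,Z\subseteq \Gamma$.
\begin{itemize}
\item[$(1)$] If $\Lg^{(s)}\subseteq \Lg\gen{Z}$, then we have for all $c\in \Gamma$
\[
(\Lg^{(s+1)})_c\subseteq \sum_{a\notin Z\cup\{c\}}[\Lg_a,\Lg_{c-a}].
\]
\item[$(2)$] Suppose that $\Lm=\Lg^{(u)}$ satisfies $\Lm^{(s)}\subseteq \Lm\gen{Z}$, and that
$\Lm_y\subseteq \Lg\gen{Y}$ for all $y\in Y\setminus Z$. Then $\Lg^{(u+s)}\subseteq \Lg\gen{Y}$.
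\end{itemize}
\end{lem}

\begin{proof}
Let $W=\sum_{a\notin Z}[\Lg_a,\Lg]$. The elements $x$ with $[x,\Lg]\subseteq W$ form a subring, because
\[
[[x,y],z]=[x,[y,z]]-[y,[x,z]].
\]
This subring contains the generators of $\Lg\gen{Z}$. Hence $\Lg^{(s+1)}\subseteq [\Lg\gen{Z},\Lg]\subseteq W$.
Now take components of degree $c$. The summand for $a=c$ is $[\Lg_c,\Lg_0]=0$, and $(1)$ follows.
In $(2)$, every $a\notin Z$ satisfies $a\notin Y$ or $a\in Y\setminus Z$. In both cases $\Lm_a\subseteq \Lg\gen{Y}$,
so that $\Lg^{(u+s)}\subseteq \Lm\gen{Z}\subseteq \Lg\gen{Y}$.
\end{proof}

The following two lemmas are essentially known, see \cite{KRE,SHA,MOE}. We include the short proofs. The first
one is Kreknin's ordering argument.

\begin{lem}\label{2.5}
Let $\Lambda$ be a torsion-free abelian group, and $\Lg$ be a regularly $\Lambda$-graded Lie ring with at most $r$
nonzero components. Then $\Lg^{(2^r-1)}=0$.
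\end{lem}

\begin{proof}
Make $\Lambda$ into a totally ordered group. For nonzero $a,b$ write $a\prec b$ if $a>0>b$, or if $a$ and $b$ have
the same sign and $a<b$. This is a total order on $\Lambda\setminus\{0\}$. For nonzero $a,b,c$ with $a+b=c$ we have
\begin{equation}\label{ord}
c\prec a \quad\Longrightarrow\quad c\prec b.
\end{equation}
Indeed, for $c>0$ either $a>c$ and $b<0$, or $a<0$ and $b>c$. For $c<0$ we have $c<a<0$ and hence $c<b<0$.

Fix a set $X=\{a_1\prec \cdots \prec a_r\}$ and put $Y_i=\{a_1,\ldots ,a_i\}$. We show by induction on $i$ that
$\Lg^{(2^i-1)}\subseteq \Lg\gen{Y_i}$ for every $\Lg$ whose nonzero components have degrees in $X$. This is
clear for $i=0$. Let $i\ge 1$ and $s=2^{i-1}-1$. By Lemma $\ref{2.4}$\,$(1)$ the component of $\Lg^{(s+1)}$ of
degree $a_i$ lies in the sum of the $[\Lg_a,\Lg_b]$ with $a,b\in X$, $a+b=a_i$ and $a_i\prec a$. By \eqref{ord} it
is contained in $\Lg\gen{Y_i}$. The induction hypothesis also applies to $\Lg^{(s+1)}$, so that
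Lemma $\ref{2.4}$\,$(2)$ with $Z=Y_{i-1}$ gives $\Lg^{(2s+1)}\subseteq \Lg\gen{Y_i}$. Finally we have $\Lg\gen{Y_r}=0$.
\end{proof}

\begin{lem}\label{2.6}
For every $m\ge 1$ there is a number $t(m)$ with the following property. Let $\Lambda$ be a torsion-free abelian
group, $\Lb$ a regularly $\Lambda$-graded Lie ring, and $V$ a $\Lambda$-graded $\Lb$-module with at most $m$ nonzero
components. Then every product of $t(m)$ operators from $\Lb$ is zero on $V$.
\end{lem}

\begin{proof}
The annihilator of $V$ is a graded ideal, and we may factor it out. Then each degree occurring in $\Lb$ is a
difference of two degrees occurring in $V$. So $\Lb$ has at most $m^2$ nonzero components, and its derived length is
less than $2^{m^2}$ by Lemma $\ref{2.5}$. It suffices to show the following: if a regularly graded $\Lb$ has at most
$m^2$ nonzero components and $\Lb^{(k)}=0$, then products of $m^{3k}$ operators vanish on every graded module $V$ with
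at most $m$ nonzero components.

This is clear for $k=0$. For $k\ge 1$ consider the abelian graded ideal $\La=\Lb^{(k-1)}$. Among any $m^3$ nonzero
homogeneous elements of $\La$ there are $m$ of the same degree $a\neq 0$. The product of these is zero on each $V_c$,
since the $m+1$ degrees $c,c+a,\ldots ,c+ma$ are distinct. As the operators from $\La$ commute, the chain
$V\supseteq \La V\supseteq \La(\La V)\supseteq \cdots$ of graded $\Lb$-submodules reaches zero after at most $m^3$ steps.
Its factors are graded $\Lb/\La$-modules, and the claim follows by induction.
\end{proof}

\section{The derived series of regularly graded Lie rings}

In this section the number of nonzero components is arbitrary, possibly infinite. We want to show that finitely
many degrees can always be avoided, if we pass to a term of the derived series. The argument of Lemma $\ref{2.5}$ is
not sufficient for this, because it removes a degree only after all preceding degrees have been removed.
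We begin with a fixed group and a fixed set of degrees.

\begin{prop}\label{3.1}
Let $\Gamma=\Z/N\Z\times \Lambda$, where $N\ge 1$ and $\Lambda$ is torsion-free abelian. For every finite subset
$Y\subseteq \Gamma$ there is a number $s$ such that $\Lg^{(s)}\subseteq \Lg\gen{Y}$ for all regularly
$\Gamma$-graded Lie rings $\Lg$.
\end{prop}

\begin{proof}
For $a\in\Gamma$ let the height $\hgt(a)\in\{1,\ldots ,N\}$ be the representative of its first coordinate. Thus
$\Lambda$ consists of the elements of height $N$. For $Y=\emptyset$ we can take $s=0$. Otherwise let $k$ be the
largest height occurring in $Y$, and put
\[
T=\{y\in Y\mid \hgt(y)=k\},\qquad R=Y\setminus T.
\]
We use induction on the pair $(k,|T|)$, ordered lexicographically. The size of $R$ does not enter. For $y\in T$ let
\[
Z_y=(Y\setminus\{y\})\cup (y-R).
\]
For $b\in R$ we have $\hgt(y-b)=k-\hgt(b)<k$. Hence $Z_y$ has no element of height greater than $k$, and only
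$|T|-1$ elements of height $k$. By induction there is a number $s$ such that
\begin{equation}\label{ind}
\Lm^{(s)}\subseteq \Lm\gen{Z_y}
\end{equation}
for all $y\in T$ and all regularly $\Gamma$-graded Lie rings $\Lm$.

Now let $\Lg$ be regularly $\Gamma$-graded, and write $B=\Lg\gen{Y}$. Let $\Lm$ be any graded subring of $\Lg$, and
$y\in T$. By \eqref{ind} and Lemma $\ref{2.4}$\,$(1)$, the component $(\Lm^{(s+1)})_y$ lies in the sum of the
$[\Lm_a,\Lm_b]$ with $a+b=y$ and $a\notin Z_y\cup\{y\}$. The last condition means that $a\notin Y$ and $b\notin R$.
In particular $\Lm_a\subseteq B_a$. If $b\notin T$, then also $b\notin Y$, and the bracket lies in $B_y$. We obtain
\begin{equation}\label{step}
(\Lm^{(s+1)})_y\subseteq B_y+\sum_{b\in T}[B_{y-b},\Lm_b].
\end{equation}
Here all degrees $y-b$ belong to $\Lambda$, since $y$ and $b$ have the same height. Consider
\[
\Lb=\bigoplus_{a\in\Lambda}B_a,\qquad V=\bigoplus_{\hgt(c)=k}\Lg_c/B_c.
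\]
Then $\Lb$ is a regularly $\Lambda$-graded Lie ring, and it acts on $V$ by the adjoint action, because $B$ is a
subring. The module $V$ is $\Lambda$-graded by the second coordinate of $c$, and only the components with $c\in T$ can
be nonzero. Let $W_j\subseteq V$ be the image of the sum of all components of height $k$ of $\Lg^{(j(s+1))}$.
Applying \eqref{step} to $\Lm=\Lg^{(j(s+1))}$ yields
\[
W_{j+1}\subseteq \Lb\, W_j
\]
for all $j\ge 0$. So Lemma $\ref{2.6}$ gives $W_t=0$ for $t=t(|T|)$. In other words, $\Lm=\Lg^{(t(s+1))}$ satisfies
$\Lm_y\subseteq B$ for all $y\in T=Y\setminus R$. Since $R\subseteq Z_y$, we also have $\Lm^{(s)}\subseteq \Lm\gen{R}$
by \eqref{ind}. Now Lemma $\ref{2.4}$\,$(2)$ shows that $\Lg^{(t(s+1)+s)}\subseteq B$. The index does not depend
on $\Lg$, which completes the induction.
\end{proof}

The index obtained here depends on $N$. A compactness argument removes this dependence, and gives the relative
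version of Kreknin's theorem.

\begin{thm}\label{3.2}
For every $m\ge 1$ there is a number $f(m)$ with the following property. If $\Gamma$ is an admissible group,
$\Lg$ a regularly $\Gamma$-graded Lie ring and $Y\subseteq\Gamma$ a set with at most $m$ elements, then
\[
\Lg^{(f(m))}\subseteq \Lg\gen{Y}.
\]
\end{thm}

\begin{proof}
We first show that for each single triple $(\Gamma,\Lg,Y)$ there is some $s$ with $\Lg^{(s)}\subseteq \Lg\gen{Y}$.
Let $\Delta$ be the subgroup generated by $Y$. It is finitely generated and admissible, hence isomorphic to some
$\Z/N\Z\times \Z^r$. The graded subring $I=\Lg\gen{\Delta}$ is an ideal. Indeed, for $b\notin\Delta$ we have
$\Lg_b\subseteq I$, and for $b\in\Delta$ and $a\notin \Delta$ we have $[\Lg_b,\Lg_a]\subseteq \Lg_{a+b}\subseteq I$.
The quotient $\Lg/I$ is regularly $\Delta$-graded. By Proposition $\ref{3.1}$ there is an $s$ with
$\Lg^{(s)}\subseteq \Lg\gen{Y}+I=\Lg\gen{Y}$.

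Suppose now that $f(m)$ does not exist. Then for each $k\ge 1$ there are an admissible group $\Gamma_k$, a regularly
$\Gamma_k$-graded Lie ring $L_k$ and a set $Y_k=\{y_{k,1},\ldots ,y_{k,m}\}\subseteq \Gamma_k$, with repetitions allowed,
such that $L_k^{(k)}$ is not contained in $B_k=L_k\gen{Y_k}$. Fix a non-principal ultrafilter on the positive integers,
and let $\Gamma$, $L$ and $B$ be the ultraproducts of the $\Gamma_k$, $L_k$ and $B_k$. The equation $na=0$ has at most
$n$ solutions in each $\Gamma_k$, hence also in $\Gamma$. So $\Gamma$ is admissible. For an element $a\in\Gamma$
represented by $(a_k)$, let $\Lg_a\subseteq L$ be the ultraproduct of the components $(L_k)_{a_k}$. Finitely many
distinct elements of $\Gamma$ have distinct entries for almost all $k$. Hence the sum $\Lg=\sum_a\Lg_a$ is direct,
and $\Lg$ is a regularly $\Gamma$-graded subring of $L$.

Let $Y\subseteq\Gamma$ consist of the classes of the $m$ sequences $(y_{k,i})_k$. If $a\notin Y$, then
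$a_k\notin Y_k$ for almost all $k$, so that $\Lg_a\subseteq B$. By the first part there is an $s$ with
$\Lg^{(s)}\subseteq \Lg\gen{Y}\subseteq B$. On the other hand, for all $k\ge s$ we have $L_k^{(s)}\not\subseteq B_k$.
So there are $2^s$ homogeneous elements of $L_k$ on which $\de_s$ takes a value outside of $B_k$. These define
$2^s$ homogeneous elements of $\Lg$ on which $\de_s$ takes a value outside of $B$, a contradiction.
\end{proof}

If $Y$ contains all degrees occurring in $\Lg$, we recover Shalev's theorem, apart from the explicit bound. In general
we obtain the rewriting announced in the introduction: an element which lies deep enough in the derived series is a
sum of brackets avoiding any prescribed set of $m$ degrees.

\begin{cor}\label{3.3}
Let $\Lg$ be regularly graded by an admissible group $\Gamma$. For all $c\in\Gamma$ and all $Z\subseteq \Gamma$ with
$|Z|\le m$ we have
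\[
(\Lg^{(f(m)+1)})_c\subseteq \sum_{b\notin Z}[\Lg_b,\Lg_{c-b}].
\]
\end{cor}

\begin{proof}
Combine Theorem $\ref{3.2}$ with Lemma $\ref{2.4}$\,$(1)$.
\end{proof}

Khukhro \cite{KH2} proved that the derived length is bounded in terms of $m$, if every component of a regular cyclic
grading commutes with all but at most $m$ components. The next statement implies this, and needs an assumption on
one element only.

\begin{cor}
Let $\Lg$ be regularly graded by an admissible group. If $x\in\Lg$ commutes with all but at most $m$ components,
then $[x,\Lg^{(f(m))}]=0$.
\end{cor}

\begin{proof}
The centralizer of $x$ is a subring, and so it contains $\Lg\gen{Y}$ for a set $Y$ with $|Y|\le m$.
\end{proof}

\begin{ex}\label{3.5}
Theorem $\ref{3.2}$ does not hold for the group $\Gamma=(\Z/2\Z)^2$.
\end{ex}

Indeed, the simple complex Lie algebra with $[e_1,e_2]=e_3$, $[e_2,e_3]=e_1$, $[e_3,e_1]=e_2$ is regularly graded by
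giving the $e_i$ the three nonzero degrees. For $Y=\Gamma$ we have $\Lg\gen{Y}=0$.

\section{The derived series of Lie rings with a Frobenius group of automorphisms}

Up to and including Theorem $\ref{4.4}$ we make the following assumptions. The Lie ring $\Lg$ is regularly graded by an
admissible group $\Gamma$. A finite group $H$ of order $q$ acts by automorphisms on $\Lg$ and on $\Gamma$, such that
$h(\Lg_a)=\Lg_{h(a)}$. Every $h\neq 1$ fixes at most $e$ elements of $\Gamma$, where $e\ge 1$.
The next definition and the lemma following it are adapted from \cite{MAS,KMS}.

\begin{defi}
A tuple $(a_1,\ldots ,a_k)$ of elements of $\Gamma$ is called {\em independent}, if the equation
\[
h_1(a_1)+\cdots +h_k(a_k)=a_1+\cdots +a_k
\]
with $h_i\in H$ holds only for $h_1=\cdots =h_k=1$.
\end{defi}

\begin{lem}\label{4.2}
Suppose that $(\Lg^H)^{(d)}=0$, and that $(a_1,\ldots ,a_{2^d})$ is independent. Then
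$\de_d(x_1,\ldots ,x_{2^d})=0$ for all $x_i\in \Lg_{a_i}$.
\end{lem}

\begin{proof}
The elements $\sum_{h\in H}h(x_i)$ lie in $\Lg^H$. Substituting them into $\de_d$ gives
\[
\sum_{h_1,\ldots ,h_{2^d}\in H}\de_d(h_1(x_1),\ldots ,h_{2^d}(x_{2^d}))=0.
\]
Each summand is homogeneous of degree $\sum_i h_i(a_i)$. By independence, the component of degree $\sum_i a_i$ of the
left hand side is $\de_d(x_1,\ldots ,x_{2^d})$.
\end{proof}

\begin{lem}\label{4.3}
Let $(a_1,\ldots ,a_k)$ be independent and $1\le i\le k$. Then the tuple
\[
(a_1,\ldots ,a_{i-1},\,b,\,a_i-b,\,a_{i+1},\ldots ,a_k)
\]
is independent for all but at most $eq^{k+1}$ elements $b\in \Gamma$.
\end{lem}

\begin{proof}
We have to consider the $q^{k+1}$ equations
\[
h(b)+h'(a_i-b)+\sum_{j\neq i}h_j(a_j)=a_1+\cdots +a_k.
\]
If $h=h'$, then $b$ cancels. By assumption the equation then holds only if $h$, $h'$ and all $h_j$ are trivial.
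If $h\neq h'$, then the equation prescribes the value of the endomorphism $h-h'$ of $\Gamma$ at $b$. Its kernel
consists of the fixed points of $h^{-1}h'\neq 1$. So there are at most $e$ solutions $b$.
\end{proof}

We can now bound the derived length in the graded situation. With the function $f$ of Theorem $\ref{3.2}$ define
\[
D(d,q,e)=(d+1)\bigl(f(eq^{2^d})+1\bigr).
\]

\begin{thm}\label{4.4}
If $\Lg^H$ is solvable of derived length at most $d$, then $\Lg$ is solvable of derived length at most $D(d,q,e)$.
\end{thm}

\begin{proof}
Put $m=eq^{2^d}$ and $w=f(m)+1$. Let $E$ be the set of elements of $\Gamma$ which are fixed by some $h\neq 1$.
Then $|E|\le eq\le m$, and the $1$-tuple $(c)$ is independent for every $c\notin E$. Fix such a $c$ and an element
$x\in(\Lg^{(dw)})_c$. We claim that for each $j=0,\ldots ,d$ we can write $x$ as a sum of elements
\begin{equation}\label{tree}
\de_j(x_1,\ldots ,x_{2^j}),\qquad x_i\in (\Lg^{((d-j)w)})_{a_i},
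\end{equation}
where the tuple $(a_1,\ldots ,a_{2^j})$ is independent and may vary from one summand to another.

For $j=0$ there is nothing to show. Let $j<d$, consider one element \eqref{tree}, and put $\Lm=\Lg^{((d-j-1)w)}$.
Then $x_i\in(\Lm^{(w)})_{a_i}$ for all $i$. We expand $x_1,x_2,\ldots$ one after the other. Suppose that in a given
summand the entries $x_1,\ldots ,x_{i-1}$ have been replaced by brackets $[u_1,v_1],\ldots ,[u_{i-1},v_{i-1}]$ of
homogeneous elements of $\Lm$, such that the degrees of
\[
u_1,v_1,\ldots ,u_{i-1},v_{i-1},x_i,\ldots ,x_{2^j}
\]
form an independent tuple. Its length is less than $2^d$. By Lemma $\ref{4.3}$ there is a set $Z$ with $|Z|\le m$,
such that the tuple stays independent if $a_i$ is replaced by the pair $b,\,a_i-b$ with any $b\notin Z$.
By Corollary $\ref{3.3}$, applied to $\Lm$ and this set $Z$, the element $x_i$ is a sum of brackets $[u_i,v_i]$ with
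$u_i\in\Lm_b$, $v_i\in \Lm_{a_i-b}$ and $b\notin Z$. We substitute this sum for $x_i$ and continue with each resulting
summand separately. After $2^j$ steps all summands have the form $\de_{j+1}(u_1,v_1,\ldots ,u_{2^j},v_{2^j})$, with
homogeneous entries from $\Lm$ whose degrees are independent. This proves the claim.

For $j=d$ all elements \eqref{tree} are zero by Lemma $\ref{4.2}$, so that $x=0$. Hence all nonzero components of
$\Lg^{(dw)}$ have their degree in $E$, that is, $\Lg^{(dw)}\gen{E}=0$. Applying Theorem $\ref{3.2}$ to $\Lg^{(dw)}$ we
obtain $\Lg^{(dw+f(m))}=0$.
\end{proof}

This leads to the main result. Recall that a semidirect product $FH=F\rtimes H$ of non-trivial finite groups is a
Frobenius group with kernel $F$ and complement $H$ if $C_F(h)=1$ for all $h\neq 1$ in $H$.

\begin{thm}\label{4.5}
Let $FH=F\rtimes H$ be a finite group with $F$ cyclic, $|H|=q$, and $|C_F(h)|\le e$ for all $h\neq 1$ in $H$, where
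$e\ge 1$. Suppose that $FH$ acts by automorphisms on a Lie ring $\Lg$, such that $\Lg^F=0$ and $\Lg^H$ is solvable of
derived length at most $d$. Then $\Lg$ is solvable of derived length at most $2D(d,q,e)$.

In particular, if $FH$ is a Frobenius group with cyclic kernel $F$, then the derived length of $\Lg$ is bounded in
terms of $d$ and $|H|$ only.
\end{thm}

\begin{proof}
Write $D=D(d,q,e)$ and $n=|F|$. Suppose first that multiplication by $n$ is bijective on $\Lg$. Let $\om$ be a
primitive complex $n$-th root of unity and $L=\Lg\otimes_{\Z}\Z[\om]$. Since $\Z[\om]$ is a free abelian group,
$\Lg$ embeds into $L$, and we have $L^F=0$ and $L^H=\Lg^H\otimes \Z[\om]$. The character group
$\Gamma=\Hom(F,\gen{\om})$ is cyclic. The orthogonal idempotents $\frac{1}{n}\sum_{\phi\in F}\chi(\phi)^{-1}\phi$ have
sum $1$ and give a $\Gamma$-grading of $L$ by the eigenspaces
\[
L_{\chi}=\{x\in L\mid \phi(x)=\chi(\phi)x \text{ for all } \phi\in F\}.
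\]
It is regular because $L^F=0$. We have $h(L_{\chi})=L_{h(\chi)}$ with $h(\chi)(\phi)=\chi(h^{-1}\phi h)$. The number of
characters fixed by $h\neq 1$ is $|F/[F,h]|=|C_F(h)|\le e$. Hence $\Lg^{(D)}=0$ by Theorem $\ref{4.4}$.

In general let $\Lt$ be the torsion ideal of $\Lg$, which is the kernel of $\Lg\to\Lg\otimes_{\Z}\Q$. Taking fixed
points of a finite group commutes with tensoring by $\Q$. So the first part applies to $\Lg\otimes\Q$, and gives
$\Lg^{(D)}\subseteq \Lt$. The ideal $\Lt$ is the direct sum of its primary components $\Lt_p$, which are
$FH$-invariant ideals. Fix a prime $p$ and write $F=P\times Q$, where $P$ is the Sylow $p$-subgroup. The $P$-orbit of a
nonzero element of $\Lt_p^Q$ would generate a finite additive $p$-group, on which $P$ has a nonzero fixed point.
This is impossible because $\Lg^F=0$. Hence $\Lt_p^Q=0$. Since multiplication by $|Q|$ is bijective on $\Lt_p$, the
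first part applies to the action of $QH$ on $\Lt_p$. Thus $\Lt^{(D)}=0$ and $\Lg^{(2D)}=0$.
\end{proof}

The case $q=e=2$ covers all finite dihedral groups. For finite-dimensional Lie algebras the dihedral group may even
be infinite.

\begin{cor}
Let $\al$ and $\be$ be automorphisms of order $2$ of a finite-dimensional Lie algebra $\Lg$ over a field $K$, such that
$\al\be$ is fixed-point-free. If the fixed-point subalgebra of $\al$ has derived length at most $d$, then $\Lg$ has
derived length at most $D(d,2,2)$.
\end{cor}

\begin{proof}
We may assume that $K$ is algebraically closed, and use the grading of Example $\ref{2.2}$ for $\phi=\al\be$.
Since $\al\phi\al^{-1}=\phi^{-1}$, we have $\al(\Lg_{\la})=\Lg_{\la^{-1}}$. The inversion of $K^{\times}$ fixes only $\pm 1$.
So Theorem $\ref{4.4}$ applies with $H=\gen{\al}$.
\end{proof}

For groups we use the correspondences of Lazard and Malcev, see chapters $9$ and $10$ of \cite{KH1}. A finite $p$-group
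of class less than $p$ carries the structure of a Lie ring with the same automorphisms, whose subrings are the
subgroups, with the same derived lengths. The same holds for torsion-free divisible locally nilpotent groups and
their divisible subgroups, with Lie algebras over $\Q$. A torsion-free locally nilpotent group $G$ has a divisible
hull $\widehat{G}$ of this kind, in which every element has a positive power in $G$. Automorphisms of $G$ extend
uniquely to $\widehat{G}$, and both groups have the same derived length.

\begin{cor}\label{4.7}
Let $G$ be a finite $p$-group of class less than $p$, or a torsion-free locally nilpotent group. Suppose that a group
$FH$ as in Theorem $\ref{4.5}$ acts on $G$ by automorphisms, such that $C_G(F)=1$ and $C_G(H)$ is solvable of derived
length at most $d$. Then $G$ is solvable of derived length at most $2D(d,q,e)$.
\end{cor}

\begin{proof}
In the second case the groups of fixed points of $F$ and $H$ in $\widehat{G}$ are the divisible hulls of $C_G(F)$ and
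$C_G(H)$, so that we may replace $G$ by $\widehat{G}$. In both cases the Lie ring corresponding to $G$ then satisfies
the assumptions of Theorem $\ref{4.5}$.
\end{proof}

We finally discuss the assumptions of Theorem $\ref{4.5}$. The kernel cannot be an arbitrary abelian group, as was
already observed in \cite{KMS}. The Frobenius group $A_4$ acts on the simple Lie algebra of Example $\ref{3.5}$ by even
sign changes and cyclic permutations of the $e_i$, with $\Lg^F=0$ and $\dim \Lg^H=1$. The parameter $e$ is needed as well.

\begin{ex}
There are complex Lie algebras of arbitrarily large derived length with an action of $F\times H$, where $F$ is cyclic,
$|H|=2$, $\Lg^F=0$ and $\Lg^H$ is abelian.
\end{ex}

Indeed, take $\Lg=\mathfrak{sl}_2(\C)\otimes (t\C[t]/t^n\C[t])$. Let a generator of $F$ multiply $t$ by a primitive $n$-th
root of unity, and let $H$ act through conjugation by ${\rm diag}(1,-1)$. We have $\Lg^{(k)}\neq 0$ as long as $2^k<n$.

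On the other hand no assumption on the additive group is needed. This is different for nilpotency.

\begin{ex}
There is a non-nilpotent Lie ring $\Lg$ with an action of the dihedral Frobenius group $FH$ of order $30$, such that
$\Lg^F=0$ and $\Lg^H$ is abelian.
\end{ex}

Let $\zeta\in\C$ have order $3$, and let $\pi\colon \Z[\zeta]\to\F_3$ be the reduction modulo $1-\zeta$. Choose
$\xi,\theta\in\F_{81}^{\times}$ such that $\xi$ has order $5$ and $\theta^9=-\theta$. Let $\Lg=\Z[\zeta]\ltimes \F_{81}$, with
both factors abelian and $[a,v]=\pi(a)\theta v$. The maps
\[
\phi(a,v)=(\zeta a,\xi v),\qquad h(a,v)=(-\overline{a},v^9)
\]
are automorphisms with $\phi^{15}=h^2=1$ and $h\phi h=\phi^{-1}$, and $\phi$ is fixed-point-free. The subring
$\Lg^H=\Z\sqrt{-3}\oplus\F_9$ is abelian because $\pi(\sqrt{-3})=0$. However, $1\in\Z[\zeta]$ acts bijectively on $\F_{81}$.

In Problem $18.66$ of \cite{KOU} the Frobenius group $FH$ acts on a finite group $G$, such that $GF$ is again a
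Frobenius group with kernel $G$. Then $F$ is cyclic, and by \cite{THO,HIG} the group $G$ is nilpotent of class at most
a number $c(\ell)$ depending only on the least prime divisor $\ell$ of $|F|$. So Corollary $\ref{4.7}$ bounds the derived
length of all Sylow $p$-subgroups of $G$ with $p>c(\ell)$, independently of $p$ and $|F|$. For smaller primes the Lazard
correspondence need not be available, and the graded Lie ring associated to $G$ can have smaller derived length than
$G$. We leave this case open.

\end{document}
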